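\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[body={16.5cm,24cm}]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Darboux transformation and nonsingular solutions for matrix nonlinear Schr\"odinger equations with two indefinite signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ling, Zhao and Guo (arXiv:1408.2230) guessed that the Gram matrix which controls the Darboux transformation of the indefinite $2\times2$ matrix nonlinear Schr\"odinger equation has a positive definite and a negative definite $2\times 2$ block. We prove this whenever the two background wave numbers differ. For matrices of any size we determine exactly for which signatures and wave numbers the corresponding statement holds. As a consequence we obtain nonsingular breathers and rogue waves with any number of poles, of any order and rank, together with an amplitude bound. For coupled $2\times2$ backgrounds and almost all spectral parameters, our condition is necessary and sufficient for the $N$-fold solution to be nonsingular.
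\end{abstract}

The Darboux transformation is a standard tool for producing solitons, breathers and rogue waves on a plane wave. For focusing equations its denominator is a positive Gram determinant. With mixed signs the denominator may vanish, and one has to find the parameters for which it does not. We study this problem for the matrix nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
 iQ_t+Q_{xx}-2Q\Sigma Q^{\dag}\Omega Q=0,
\end{equation}
where $Q$ is an $l\times m$ matrix, and $\Omega$ and $\Sigma=\diag(s_1,\dots,s_m)$ are diagonal with entries $\pm1$. The background is Tsuchida's plane wave \cite{Tsu},
\begin{equation}\label{pw}
 Q_0=e^{-2itAB}Ae^{ix\Gamma-it\Gamma^2},\qquad B=\Sigma A^{\dag}\Omega,\qquad \Gamma=\diag(\gamma_1,\dots,\gamma_m),\quad \gamma_k\in\mathbb{R}.
\end{equation}

For the vector equation ($l=1$), sufficient conditions for nonsingularity are due to Dubrovin, Malanyuk, Krichever and Makhankov \cite{DMKM}. Ling, Zhao and Guo \cite{LZG} derived such conditions for two components from definite submatrices of a Gram matrix. Tsuchida \cite{Comment} pointed out that necessity was not known, and that nonsingularity was open for the wider class of solutions in \cite{Tsu}. Regularity for the focusing matrix equation is discussed in \cite{DMH}. Matrix equations with mixed signs have been treated by inverse scattering on the zero background \cite{POMG} and on backgrounds with a single wave number \cite{OP}.

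The work closest to ours is the reply \cite{Reply}, which takes $\Omega=\Sigma=\diag(1,-1)$ and the one-fold transformation. There it is guessed that the $4\times4$ Gram matrix of the eigenvectors has one positive definite and one negative definite $2\times2$ principal submatrix. The guess is checked numerically for one choice of parameters. The difficulty is that the usual argument integrates the form $\diag(\Omega,\Sigma)$, or one of its two blocks, with respect to $x$. This gives no sign when $\Omega$ and $\Sigma$ are both indefinite.

We replace that form by one which involves the wave numbers. The relevant condition is
\begin{equation}\label{def}
 H=\Sigma(\Gamma-c)\ \text{ is definite for some real } c .
\end{equation}
It says that the wave numbers with $s_k=1$ lie strictly on one side of those with $s_k=-1$. In the setting of \cite{Reply} it just means $\gamma_1\neq\gamma_2$. Theorem \ref{t1} proves the guess under \eqref{def} and shows that this condition is sharp. Theorem \ref{t2} gives nonsingular solutions of all orders and bounds them. Theorems \ref{t3}--\ref{t5} are converses. Two classical ideas of matrix analysis are used: the Lyapunov argument behind the inertia theorems \cite{OS,Wim}, and the invertibility of quasi-definite matrices \cite{Van}. We take the points in order.

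\begin{enumerate}

\item
We begin with an algebraic identity. Equation \eqref{nls} is the compatibility condition of
\begin{equation}\label{lax}
 \Phi_x=iU\Phi,\quad \Phi_t=iV\Phi,\qquad U=-\mu\sigma_3+\mathbf{Q},\quad V=2\mu U+\sigma_3(\mathbf{Q}^2+i\mathbf{Q}_x),
\end{equation}
where
\[
 \sigma_3=\diag(I_l,-I_m),\qquad \mathbf{Q}=\begin{bmatrix}0&Q\\-\Sigma Q^{\dag}\Omega&0\end{bmatrix}.
\]
Put $J=\diag(\Omega,-\Sigma)$. On the background \eqref{pw} a fundamental solution is
\begin{equation}\label{fund}
 \Phi=De^{i(L+\mu)x+i(2\mu^2-L^2)t},\qquad L(\mu)=\begin{bmatrix}-2\mu I_l&A\\-B&\Gamma\end{bmatrix},
\end{equation}
with $D=\diag(e^{-2itAB},e^{-ix\Gamma+it\Gamma^2})$ and $D^{\dag}JD=J$. The matrix $U_0$ of \cite{Reply} is $L+\mu$.

For real $c$, the following quadratic polynomial in $L$ is only linear in $\mu$:
\begin{equation}\label{Theta}
 \Theta(\mu)=(c-L)(L+2\mu)=\begin{bmatrix}AB&-A(\Gamma-c)\\(\Gamma-c)B&BA-(\Gamma-c)(\Gamma+2\mu)\end{bmatrix}.
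\end{equation}
From this expression, $J\Theta(0)$ is Hermitian and
\begin{equation}\label{key}
 J\Theta(\mu)=J\Theta(0)+2\mu\,\diag(0,H),\qquad H=\Sigma(\Gamma-c).
\end{equation}
Write vectors of $\C^{l+m}$ as $y=(u,v)$. If $L(\mu)y=\lambda y$, then \eqref{key} gives
\begin{equation}\label{sign}
 (\im\theta)\,y^{\dag}Jy=2(\im\mu)\,v^{\dag}Hv,\qquad \theta=(c-\lambda)(\lambda+2\mu).
\end{equation}
The change $(\Omega,\Sigma)\to(-\Omega,-\Sigma)$ leaves \eqref{nls} and $L$ unaltered. So under \eqref{def} we may, and do, assume $H>0$. We denote the open upper half plane by $\C_+$.

\begin{thm}\label{t1}
For given $\Omega$, $\Sigma$ and $\Gamma$ the following are equivalent.

{\rm(a)} For every $A$ and every $\mu\in\C_+$ such that $L(\mu)$ is diagonalizable, there is a basis of eigenvectors whose Gram matrix $(y_a^{\dag}Jy_b)$ has complementary principal submatrices, one positive definite and the other negative definite.

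{\rm(b)} $\Omega$ is definite, or \eqref{def} holds.

\noindent The orders of the two submatrices are the numbers of entries $+1$ and $-1$ in $J$.
\end{thm}

\textbf{Proof:} The last statement follows from Sylvester's law of inertia.

Assume (b). Under \eqref{def} put $X=\Theta(\mu)$ and $R=2(\im\mu)\,\diag(0,H)$. If instead $\Omega$ is definite, normalize $\Omega=I$ and put $X=-L(\mu)$ and $R=2(\im\mu)\,\diag(I,0)$. In both cases $X$ is a polynomial in $L(\mu)$, hence diagonalizable, and
\begin{equation}\label{lyap}
 JX-X^{\dag}J=2iR,\qquad R\geq0 .
\end{equation}
By \eqref{lyap}, an eigenvector of $X$ with a real eigenvalue lies in $\ker R$. Conversely, let $y\in\ker R$ be an eigenvector of $X$. In the first case $y=(u,0)$, and \eqref{Theta} forces $Bu=0$, so that $Xy=0$ and $Ly=-2\mu y$. In the second case $y=(0,v)$, where $v$ is an eigenvector of $\Gamma$. In both cases the eigenvalue of $X$ is real and $y$ is an eigenvector of $L$.

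By \eqref{lyap}, an eigenspace of $X$ with a real eigenvalue is $J$-orthogonal to all the other eigenspaces. Hence $J$ is nondegenerate on it. We choose a $J$-orthogonal basis there and sort its vectors by sign. On the sum of the eigenspaces with eigenvalues in $\pm\C_+$, \eqref{lyap} gives
\[
 \pm y^{\dag}Jy=2\int_0^\infty\big|R^{1/2}e^{\pm i\tau X}y\big|^2\,d\tau .
\]
If the integral vanishes, every eigencomponent of $y$ lies in $\ker R$, and so $y=0$. These two sums are therefore definite, and they are spanned by eigenvectors of $L$. This proves (a).

Now assume that (b) fails. After a change of sign and a renumbering, $\Omega$ begins with $\diag(1,-1)$ and one of two cases occurs:
\begin{itemize}
\item Case I: $\gamma_1=\gamma_2$ and $(s_1,s_2)=(1,-1)$. Put $b_+=(1,1)^T$, $b_-=-i(1,-1)^T$.
\item Case II: $\gamma_1<\gamma_2<\gamma_3$ and $(s_1,s_2,s_3)=(1,-1,1)$. Put $b_+=(0,1,1)^T$, $b_-=2i(1,1,0)^T$.
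\end{itemize}
Let $A$ vanish outside its upper left $2\times2$ or $2\times3$ block. Fix this block by $Bu_\pm=b_\pm$, where $u_\pm=(1,\pm1)^T$. We have $\Omega AB=B^{\dag}\Sigma B$, $b_\pm^{\dag}\Sigma b_\pm=0$ and $b_-^{\dag}\Sigma b_+=2i$. It follows that $ABu_\pm=\pm iu_\pm$.

The matrix $L$ is the direct sum of a block of order $4$ or $5$ and a diagonal matrix whose entries are among $-2\mu$ and the $\gamma_k$. In the block, put $\lambda=-2\mu+z/(2\mu)$ and eliminate $v=(\Gamma-\lambda)^{-1}Bu$. The eigenvalue equation becomes $[z-AB+O(1/\mu)]u=0$, with an error analytic in $(z,1/\mu)$. Take $c=\gamma_2$. As $\mu\to i\infty$, the matrix $L$ therefore has two simple eigenvalues whose eigenvectors $y_\pm$, with lower parts $v_\pm$, satisfy
\[
 y_\pm\to(u_\pm,0),\qquad 2\mu v_\pm\to b_\pm,\qquad \theta_\pm\to\pm i .
\]
For large $\mu$ the block has distinct eigenvalues, so $L$ is diagonalizable. Indeed, in Case I they solve $(\gamma_1-\lambda)(\lambda+2\mu)=\pm i$, and in Case II the other three tend to $\gamma_1,\gamma_2,\gamma_3$.

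In Case I, \eqref{sign} gives $y_\pm^{\dag}Jy_\pm=0$, which contradicts (a). In Case II we have $b_+^{\dag}Hb_+=\gamma_3-\gamma_2>0$ and $b_-^{\dag}Hb_-=4(\gamma_1-\gamma_2)<0$. By \eqref{sign} both numbers $y_\pm^{\dag}Jy_\pm$ are positive, so both vectors would have to belong to the positive block. But these numbers tend to $0$ while $y_+^{\dag}Jy_-\to2$, so their $2\times2$ Gram matrix is indefinite. Again (a) fails. $\square$

Thus the guess of \cite{Reply} is true for all $A$ and $\mu\in\C_+$ with four distinct roots if $\gamma_1\neq\gamma_2$, and it can fail if $\gamma_1=\gamma_2$. The obstruction in Case II consists of strict inequalities, so the $2\times3$ analogue fails on an open set of parameters.

\item
Next we write the general Darboux transformation in a form which treats all orders and ranks together. Fix distinct $\mu_1,\dots,\mu_N\in\C_+$ and integers $n_j\geq1$, and put
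\[
 \E=\bigoplus_{j=1}^N\E_j,\qquad \E_j=\Big\{\sum_{r=1}^{n_j}\frac{y_r}{(\mu-\mu_j)^r}:\ y_r\in\C^{l+m}\Big\},\qquad
 [f,g]=\frac1{2\pi}\int_{\mathbb{R}}f^{\dag}Jg\,d\mu .
\]
Let $Yf=\lim_{\mu\to\infty}\mu f(\mu)=(Y_1f,Y_2f)\in\C^l\oplus\C^m$. For a matrix polynomial $K(\mu)$, let $\hat Kf$ be $Kf$ with its polynomial part removed. The map $K\mapsto\hat K$ preserves products.

Suppose that $K=K_0+\mu K_1$, with $JK_0$ and $JK_1$ Hermitian. Then $\hat Kg=Kg-K_1Yg$, and the principal value of $\int_{\mathbb{R}}g\,d\mu$ is $\pi iYg$. Hence
\begin{equation}\label{green}
 [f,\hat Kg]-[\hat Kf,g]=i(Yf)^{\dag}JK_1Yg .
\end{equation}

A \emph{seed} is a subspace $W\subset\E$ invariant under $\hat\mu$. It is the direct sum of the spaces $W_j=W\cap\E_j$, and it evolves by
\[
 W(x,t)=e^{i(\hat Lx-\hat L^2t)}W .
\]
Let $F=(f_1,\dots,f_k)$ be a basis of $W(x,t)$, and let $S=([f_a,f_b])$ be its Gram matrix. Where $\det S\neq0$, define
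\begin{equation}\label{sol}
 Q[W]=e^{-2itAB}\,\mathcal{A}(x,t)\,e^{ix\Gamma-it\Gamma^2},\qquad \mathcal{A}=A+2i\,(Y_1F)S^{-1}(Y_2F)^{\dag}\Sigma .
\end{equation}
The envelope $\mathcal{A}$ does not depend on the basis. To see that $Q[W]$ solves \eqref{nls}, choose
\[
 F=e^{i(\hat L+\hat\mu)x+i(2\hat\mu^2-\hat L^2)t}F(0,0),\qquad \hat\mu F=FM,\qquad \Pi=DYF .
\]
Here $M$ is a constant matrix. By \eqref{fund}, and by \eqref{green} with $K=\mu$, the matrices $M,\Pi,S$ satisfy the hypotheses of Theorem \ref{gbdt} in the appendix, and $Q[W]$ is the solution given there. Conversely, every solution which that theorem produces from $Q_0$ comes from the seed $\{\Pi(0,0)(\mu-M)^{-1}z:z\in\C^k\}$.

The usual $N$-fold transformation \cite{TU,LZG} corresponds to
\begin{equation}\label{simple}
 W=\mathrm{span}\Big\{\frac{y_j}{\mu-\mu_j}\Big\}_{j=1}^N,\qquad S_{jk}=\frac{i\,\Phi_j^{\dag}J\Phi_k}{\mu_k-\bar\mu_j},\qquad \Phi_j=\Phi(\mu_j)y_j ,
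\end{equation}
and \cite{Reply} is the case $N=1$. We call $W$ \emph{nonsingular} if $\det S\not\equiv0$ and $Q[W]$ extends to a smooth function on $\mathbb{R}^2$. The following lemma shows that zeros of the denominator never cancel.

\begin{lem}\label{l1}
A seed is nonsingular if and only if $\det S$ has no zero in $\mathbb{R}^2$.
\end{lem}

\textbf{Proof:} One direction is clear. Suppose that $W$ is nonsingular and that $\det S$ has a zero. Take a closed segment on which $\det S$ vanishes only at one end point. Along it, the Darboux matrix $T$ of Theorem \ref{gbdt} satisfies a linear differential equation. Its coefficients are bounded, uniformly for $\mu$ on a large circle, because $Q[W]$ is smooth. So $T$ is bounded, and so is each matrix $\Pi S^{-1}(\Pi M^r)^{\dag}$, by the Laurent expansion of $T$ at infinity.

The vectors $\Pi M^rz$, $r\geq0$, are the Laurent coefficients of $DFz$ at infinity. By the Cayley--Hamilton theorem, the stacked matrix $(\Pi M^r)_{0\le r<k}$ thus has rank $k$ on the whole closed segment. Hence $\Pi S^{-1}$ is bounded. Finally,
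\[
 MS^{-1}-S^{-1}M^{\dag}=i(\Pi S^{-1})^{\dag}J\,\Pi S^{-1},
\]
and $M$, $M^{\dag}$ have disjoint spectra. So $S^{-1}$ is bounded, which is a contradiction. $\square$

\item
We now give the sufficient condition. \emph{From here on we assume that $H>0$ and $\mathrm{rank}\,A=l$.} The matrix $\Omega$ is arbitrary.

A \emph{mode} is a pair $(\mu_j,\lambda)$, where $\lambda$ is an eigenvalue of $L(\mu_j)$, possibly multiple. Since $B$ is injective, every eigenvector has $v\neq0$. By \eqref{sign}, the numbers $\im\theta$ and $y^{\dag}Jy$ are nonzero and have the same sign. We call the mode \emph{positive} or \emph{negative} according to the sign of
\[
 \im\theta=\im[(c-\lambda)(\lambda+2\mu_j)] .
\]
This sign is the same for all $c$ in the open interval on which $H>0$.

On $\E_j$ the operator $\hat L$ is block triangular with diagonal blocks $L(\mu_j)$. So $\E$ is the direct sum of the joint generalized eigenspaces of $\hat\mu$ and $\hat L$, one for each mode. Collecting them by sign gives $\E=\E_+\oplus\E_-$.

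\begin{lem}\label{l2}
The form $[\cdot,\cdot]$ is positive definite on $\E_+$ and negative definite on $\E_-$.
\end{lem}

\textbf{Proof:} Put $Z=H^{1/2}Y_2$. By \eqref{key} and \eqref{green},
\begin{equation}\label{diss}
 [f,\hat\Theta g]-[\hat\Theta f,g]=2i(Zf)^{\dag}Zg .
\end{equation}
The spectrum of $\hat\Theta$ on $\E_\pm$ lies in $\pm\C_+$. Therefore
\[
 \pm[f,f]=2\int_0^\infty\big|Ze^{\pm i\tau\hat\Theta}f\big|^2d\tau\geq0,\qquad f\in\E_\pm .
\]
It follows that $\mathcal{N}=\{f\in\E_\pm:[f,f]=0\}$ is a subspace of $\ker Y_2$ which is invariant under $\hat\Theta=(c-\hat L)(\hat L+2\hat\mu)$.

The space $\mathcal{N}$ does not depend on $c$. Using two values of $c$, we see that it is invariant under $\hat L+2\hat\mu$. This operator is invertible, because $\hat\Theta$ is. So $\mathcal{N}$ is invariant under $\hat L$ and $\hat\mu$. If it were nonzero, it would contain a joint eigenvector $y/(\mu-\mu_j)$. Then $y$ would be an eigenvector of $L(\mu_j)$ with $v=0$, which is impossible. $\square$

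We say that a subspace $W\subset\E$ \emph{splits} if
\[
 W=(W\cap\E_+)\oplus(W\cap\E_-).
\]
For \eqref{simple} this means that each $y_j$ involves only positive modes or only negative modes. The choice may differ from one $j$ to another. Let $\theta_1,\dots,\theta_d$ be the eigenvalues of $\hat\Theta$ with multiplicity, where $d=(l+m)\sum_jn_j$.

\begin{thm}\label{t2}
Every split seed is nonsingular. Its envelope $\mathcal{A}$ is bounded on $\mathbb{R}^2$ by a constant which depends only on the background and on the $\mu_j$, $n_j$.

Moreover, there is a matrix $A_*$, independent of $W$, $x$ and $t$, with the following property. If $w^{\dag}AB=\nu w^{\dag}$ with $\nu$ real, then
\begin{equation}\label{bound}
 \big|w^{\dag}(\mathcal{A}-A_*)H^{1/2}\big|\leq\big|H^{1/2}A^{\dag}w\big|\Big(\sum_{a=1}^d|\im\theta_a|\Big)^{1/2}\Big(\sum_{a=1}^d\frac{|\im\theta_a|}{|\theta_a-\nu|^2}\Big)^{1/2}.
\end{equation}
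The same holds with $A$ in place of $A_*$ if the right side is doubled.
\end{thm}

\textbf{Proof:} Let $\epsilon$ act as $\pm1$ on $\E_\pm$. By Lemma \ref{l2}, $\langle f,g\rangle=[f_+,g_+]-[f_-,g_-]$ is an inner product on $\E$. We denote adjoints with respect to it by $*$. Write $[f,g]=\langle f,Gg\rangle$. The diagonal blocks of $G=G^*$ are $I$ and $-I$, so
\begin{equation}\label{anti}
 \epsilon G+G\epsilon=2I .
\end{equation}
A split subspace has an orthonormal basis $F$ with $\epsilon F=F\epsilon'$, where $\epsilon'$ is diagonal with entries $\pm1$. Its Gram matrix $S=F^*GF$ satisfies $\epsilon'S+S\epsilon'=2I$. Hence $|z|^2=\mathrm{Re}(z^{\dag}\epsilon'Sz)\leq|z|\,|Sz|$. Together with Lemma \ref{l2}, this shows that for every split subspace $W'$,
\begin{equation}\label{inert}
 \|S^{-1}\|\leq1,\qquad S\text{ has exactly }\dim(W'\cap\E_-)\text{ negative eigenvalues}.
\end{equation}
If $W$ splits, so does every $W(x,t)$. This proves nonsingularity.

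Put $P=FS^{-1}F^*$. From $2S^{-2}=S^{-1}\epsilon'+\epsilon'S^{-1}$ we get $2P^2=P\epsilon+\epsilon P$, that is, $(2P-\epsilon)^2=I$. Thus the self-adjoint operator $2P-\epsilon$ is unitary. By \eqref{sol},
\begin{equation}\label{ball}
 \mathcal{A}=A_*+iY_1(2P-\epsilon)Y_2^*\Sigma,\qquad A_*=A+iY_1\epsilon Y_2^*\Sigma .
\end{equation}
So $\|\mathcal{A}-A_*\|\leq\|Y_1\|\,\|Y_2\|$, which proves boundedness.

Let $\Theta_\pm$ and $Z_\pm$ be the restrictions of $\hat\Theta$ and $Z$ to $\E_\pm$. Identity \eqref{diss} reads $\pm(\Theta_\pm-\Theta_\pm^*)=2iZ_\pm^*Z_\pm$. We take its trace. We also take its trace after multiplying by $(\Theta_\pm^*-\nu)^{-1}$ on the left and by $(\Theta_\pm-\nu)^{-1}$ on the right. This gives the Hilbert--Schmidt norms
\[
 \|Z\|_{\rm HS}^2=\sum_a|\im\theta_a|,\qquad \|Z(\hat\Theta-\nu)^{-1}\|_{\rm HS}^2=\sum_a\frac{|\im\theta_a|}{|\theta_a-\nu|^2}.
\]
The first row of \eqref{Theta} gives $Y_1\hat\Theta=ABY_1-A\Sigma HY_2$, and hence
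\[
 w^{\dag}Y_1=-w^{\dag}A\Sigma H^{1/2}Z(\hat\Theta-\nu)^{-1}.
\]
Since $Y_2^*\Sigma H^{1/2}=Z^*\Sigma$, formula \eqref{ball} yields \eqref{bound}. The last assertion follows because $A$ is the envelope of the split seed $W=0$. $\square$

In particular, $Q[W]$ itself is bounded when $AB$ is diagonalizable with real spectrum. For fixed poles the bound \eqref{bound} grows at most linearly with the order. As a check, take the scalar focusing equation with $\Omega=A=c=1$, $\Sigma=-1$, $\Gamma=0$ and a pole of order $n$ at $\mu_1=i$. Then $\theta_a=-1+i$, $\nu=-1$ and $A_*=1$. So \eqref{bound} gives $|Q|\leq2n+1$, the known height of the rogue wave of order $n$.

Rogue waves come from seeds inside the generalized eigenspace of a single mode whose root $\lambda$ is multiple. There $\hat L-\lambda$ is nilpotent, so the envelope is rational in $(x,t)$. Such a seed always splits. Hence \emph{all these rational solutions are nonsingular, whatever their order}, and so are their superpositions with split seeds at other poles.

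\item
We turn to necessity. For $\rho>0$, the seed $W_\rho=\rho^{\epsilon}W$ is obtained from $W$ by multiplying the positive modes by $\rho$ and the negative modes by $\rho^{-1}$. This changes only the norming constants. Put
\[
 \delta(W)=\dim W-\dim(W\cap\E_+)-\dim(W\cap\E_-).
\]

\begin{thm}\label{t3}
Let $W$ be any seed, and let $S_\rho$ be the Gram matrix of $W_\rho(x,t)$. At every point $(x,t)$,
\[
 \sum_{\rho>0}\dim\ker S_\rho=\delta(W).
\]
In particular, all the seeds $W_\rho$ are nonsingular if and only if $W$ splits.
\end{thm}

\textbf{Proof:} Let $F$ be a basis of $W(x,t)$ and take $S_\rho=F^*\rho^\epsilon G\rho^\epsilon F$. By \eqref{anti},
\[
 \rho\,\partial_\rho S_\rho=2F^*\rho^{2\epsilon}F>0 .
\]
So the ordered eigenvalues of $S_\rho$ increase strictly with $\rho$.

As $\rho\to\infty$, the space $W_\rho(x,t)$ tends to a split subspace, namely the sum of $W(x,t)\cap\E_-$ and the projection of $W(x,t)$ on $\E_+$. By \eqref{inert}, for large $\rho$ the matrix $S_\rho$ is invertible with $\dim(W\cap\E_-)$ negative eigenvalues. In the same way, for small $\rho$ it is invertible with $\dim W-\dim(W\cap\E_+)$ negative eigenvalues. So exactly $\delta(W)$ eigenvalues cross zero, each of them once. Lemma \ref{l1} gives the last statement. $\square$

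For fixed norming constants we compare dominant exponentials, as is done for line solitons \cite{BC}. Attach to a root $\lambda$ the point
\[
 p(\lambda)=\big(-\im\lambda,\ \im(\lambda^2)\big)\in\mathbb{R}^2,\qquad\text{so that}\quad \big|e^{i(\lambda x-\lambda^2t)}\big|=e^{(x,t)\cdot p(\lambda)} .
\]
Let $\mathcal{P}_j^+$ and $\mathcal{P}_j^-$ be the sets of points of the positive and the negative modes at $\mu_j$. Let $\mathcal{D}_j$ be the set of differences $p-p'$ with $p\in\mathcal{P}_j^+$, $p'\in\mathcal{P}_j^-$.

\begin{thm}\label{t4}
Let $W$ be a seed, and assume the following.

{\rm(i)} For each $j$, either the convex hulls of $\mathcal{P}_j^+$ and $\mathcal{P}_j^-$ are disjoint, or $\dim W_j=1$ and no point of either set lies in the convex hull of the other.

{\rm(ii)} For $j\neq k$, no vector of $\mathcal{D}_j$ is parallel to a vector of $\mathcal{D}_k$.

\noindent Then $W$ is nonsingular if and only if it splits.
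\end{thm}

\textbf{Proof:} Only necessity remains. By (i), $0\notin\mathcal{D}_j$. Call a unit vector $\xi\in\mathbb{R}^2$ exceptional for $j$ if it is orthogonal to a vector of $\mathcal{D}_j$. There are finitely many such $\xi$.

For any other $\xi$, order the modes at $\mu_j$ by increasing $\xi\cdot p(\lambda)$, and cut the list into maximal runs of equal sign. Different runs have strictly separated values of $\xi\cdot p$, and the runs are locally constant in $\xi$. Let $\mathcal{G}_1,\mathcal{G}_2,\dots$ be the corresponding subspaces of $\E_j$, with projections $\pi_1,\pi_2,\dots$. Put
\[
 W_j^{\xi}=\bigoplus_r\pi_r\big(W_j\cap(\mathcal{G}_1+\dots+\mathcal{G}_r)\big),\qquad \kappa_j(\xi)=\dim(W_j^\xi\cap\E_-).
\]
The space $W_j^\xi$ splits, and $\kappa_j$ is locally constant.

Lifting a basis of each summand to $W_j$, we can write $W_j=(I+C)W_j^\xi$, where $C$ is linear and $C\mathcal{G}_r\subset\mathcal{G}_1+\dots+\mathcal{G}_{r-1}$. Let $E_\tau$ be $e^{i(\hat Lx-\hat L^2t)}$ at $(x,t)=\tau\xi$. The exponential gaps between the runs outweigh any polynomial factors, so $E_\tau CE_\tau^{-1}\to0$ as $\tau\to\infty$. Thus, if $\xi$ is exceptional for no $j$,
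\[
 W(\tau\xi)=(I+o(1))\,E_\tau\bigoplus_jW_j^\xi .
\]
The estimate \eqref{inert} is uniform over all split subspaces. Hence for large $\tau$ the Gram matrix of $W(\tau\xi)$ has $\sum_j\kappa_j(\xi)$ negative eigenvalues.

Let $W$ be nonsingular. By Lemma \ref{l1} the inertia of $S$ is constant on $\mathbb{R}^2$, so $\sum_j\kappa_j(\xi)$ does not depend on $\xi$. By (ii), no direction is exceptional for two indices. So no $\kappa_j$ can jump, and each $\kappa_j$ is constant.

If the convex hulls are disjoint, choose $\xi$ which places $\mathcal{P}_j^+$ strictly above $\mathcal{P}_j^-$. Then
\[
 \kappa_j(\xi)=\dim(W_j\cap\E_-),\qquad \kappa_j(-\xi)=\dim W_j-\dim(W_j\cap\E_+),
\]
so $W_j$ splits. In the other case of (i), suppose that the generator of $W_j$ has a nonzero component in a positive mode. Some non-exceptional $\xi$ places this mode strictly above $\mathcal{P}_j^-$, and then $\kappa_j(\xi)=0$. Likewise, a component in a negative mode gives a direction with $\kappa_j=1$. The two cannot both occur, so $W_j$ splits. $\square$

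Hypothesis (i) cannot be dropped. Take $N=1$ with distinct roots, and suppose that the point of a negative mode, with eigenvector $y'$, lies in the convex hull of $\mathcal{P}_1^+$. Then its exponential never exceeds, in modulus, the largest exponential of the positive modes. Let $y$ be the sum of the positive eigenvectors. By Lemma \ref{l2}, the vector $y+\eta y'$ gives $S>0$ on $\mathbb{R}^2$ for small $\eta\neq0$, although its seed does not split. The same holds with the signs exchanged.

\item
In the setting of \cite{Reply}, the hypotheses of Theorem \ref{t4} hold for almost all spectral parameters. Let
\[
 l=m=2,\qquad \Omega=\Sigma=\diag(1,-1),\qquad A=\begin{bmatrix}A_1&A_2\\A_3&A_4\end{bmatrix}.
\]
We call the background \emph{coupled} if $\gamma_1\neq\gamma_2$, $\det A\neq0$ and $q=\bar A_1A_2-\bar A_3A_4\neq0$. The last condition says that $A^{\dag}\Omega A$ is not diagonal.

\begin{thm}\label{t5}
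For every coupled background there is a set of measure zero in $\C_+^N$ such that the following holds for $(\mu_1,\dots,\mu_N)$ outside it, and for all nonzero $y_1,\dots,y_N\in\C^4$. The $N$-fold solution \eqref{simple} is nonsingular if and only if each $y_j$ is a combination of the two positive eigenvectors of $L(\mu_j)$, or of its two negative eigenvectors.
\end{thm}

\textbf{Proof:} Put $\zeta=\lambda+2\mu$, $\alpha=\lambda-\gamma_2$, $\beta=\lambda-\gamma_1$, $r_k=(BA)_{kk}$ and
\[
 \Delta=\det BA=|\det A|^2=r_1r_2+|q|^2 .
\]
Then
\[
 \det(\lambda-L)=\alpha\beta\,\zeta^2+(r_1\alpha+r_2\beta)\,\zeta+\Delta .
\]
The discriminant with respect to $\zeta$ is $r_1^2\alpha^2+(2r_1r_2-4\Delta)\alpha\beta+r_2^2\beta^2$. As a binary form in $\alpha,\beta$ it has discriminant $16\Delta|q|^2\neq0$. Since $\alpha,\beta$ form a basis of the polynomials in $\lambda$ of degree at most one, it is not a square in $\C[\lambda]$. As $\Delta$ is a nonzero constant, the characteristic polynomial is irreducible in $\C[\lambda,\mu]$.

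So the four roots are distinct for all but finitely many $\mu$, and analytic continuation in $\mu$ takes any root to any other. As $\mu\to\infty$, two roots tend to $\gamma_1$ and $\gamma_2$, and the other two equal $-2\mu+o(1)$.

We claim that $g(\lambda_1)-g(\lambda_2)$ is not constant if $\lambda_1,\lambda_2$ are different branches and $g$ is a polynomial of degree one or two. Suppose that it equals a constant $g_0$. Then after any continuation to infinity the two branches are both bounded or both unbounded. We can continue $\lambda_1$ to the branch which tends to $\gamma_1$, and also to the one which tends to $\gamma_2$. This gives $g_0=g(\gamma_1)-g(\gamma_2)=-g_0$. So $g_0=0$, the degree of $g$ is two, and $\lambda_1+\lambda_2$ is constant. This is impossible once $\lambda_1$ is continued to an unbounded branch, and the claim follows.

Conditions (i) and (ii) can fail only where three points at one $\mu_j$ are collinear, or where differences of points at two poles are parallel. Locally these are zero sets of real-analytic functions. It suffices to show that none of these functions vanishes identically.

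Suppose that two differences were parallel on a product of discs. Then some difference $p(\lambda_1)-p(\lambda_2)$ would stay on a fixed line through the origin. So $\im[g(\lambda_1)-g(\lambda_2)]\equiv0$ for a real polynomial $g$ of degree one or two. A real-valued holomorphic function is constant, which contradicts the claim.

Suppose that three points were collinear on a disc:
\[
 \im(\lambda_1-\lambda_2)\,\im(\lambda_1^2-\lambda_3^2)\equiv\im(\lambda_1^2-\lambda_2^2)\,\im(\lambda_1-\lambda_3).
\]
This identity is invariant under permutations of the three roots. Being analytic in $(\mu,\bar\mu)$, it remains true when each $2i\,\im h(\mu)$ is replaced by $h(\mu)-\overline{h(\mu')}$, with $\mu'$ an independent point of the disc. Continue in $\mu$ to infinity so that the fourth root is unbounded. After relabelling, $\lambda_1\to\gamma_1$, $\lambda_2\to\gamma_2$ and $\lambda_3\sim-2\mu$. Dividing by $\mu^2$, we obtain $\lambda_1(\mu')-\lambda_2(\mu')\equiv\gamma_1-\gamma_2$. This again contradicts the claim. Theorem \ref{t4} now completes the proof. $\square$

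\noindent\textbf{Example: The data of \cite{Reply}.}

Let $A_1=2$, $A_2=A_3=A_4=1$ and $\mu_1=i$. The roots printed in \cite{Reply} are, after rounding,
\begin{align*}
 \lambda_1&=-1.017+0.065i,&\lambda_2&=0.296-2.882i,\\
 \lambda_3&=0.797+0.950i,&\lambda_4&=-0.076-2.133i .
\end{align*}
The wave numbers are not stated there, but these roots correspond to $\Gamma=\diag(1,-1)$. So we take $c=0$, and $H=I$.

\textbf{Step 1}: Here $\im\theta=-2\,\mathrm{Re}\,\lambda\,(1+\im\lambda)$. Thus $\lambda_1,\lambda_2$ are positive and $\lambda_3,\lambda_4$ are negative. These are the two blocks found numerically in \cite{Reply}, and no eigenvector is needed to identify them.

\textbf{Step 2}: We have $\im(\lambda^2)<0$ for $\lambda_1,\lambda_2$, and $\im(\lambda^2)>0$ for $\lambda_3,\lambda_4$. So the two convex hulls in Theorem \ref{t4} are disjoint.

\textbf{Step 3}: Consequently a seed with its only pole at $i$, of any order and rank, is nonsingular exactly when it splits. In particular, let $d_1,\dots,d_4$ be the coefficients of the four eigenvectors in the one-fold transformation. The solution is nonsingular if and only if $d_3=d_4=0$ or $d_1=d_2=0$. All these nonsingular solutions are bounded, since $AB$ has the real eigenvalues $(3\pm\sqrt5)/2$. $\square$

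\end{enumerate}

Finally, we state the limits of these results. The poles are non-real, so dark solitons with real spectral parameters are not covered. Theorems \ref{t2}--\ref{t4} assume \eqref{def} and $\mathrm{rank}\,A=l$. If $\Omega$ is indefinite and \eqref{def} fails, Theorem \ref{t1} shows that the division into two definite families of modes can break down, and we do not classify the nonsingular solutions in that case. Outside the hypotheses of Theorem \ref{t4}, a seed which does not split may be nonsingular. Theorem \ref{t3} shows that a change of a single real norming constant then destroys its regularity.

\section*{Appendix}

We use the following case of Sakhnovich's generalized B\"acklund--Darboux transformation. Write $U=\sum_r\mu^rU^{(r)}$ and $V=\sum_r\mu^rV^{(r)}$ in \eqref{lax}.

\begin{thm}[\cite{Sakh}, Section 3]\label{gbdt}
Let $Q$ solve \eqref{nls}, and let $M$ be a constant $k\times k$ matrix with spectrum in $\C_+$. Let the $(l+m)\times k$ matrix $\Pi$, with upper and lower blocks $\Pi'$ and $\Pi''$, and the $k\times k$ matrix $S$ satisfy
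\[
 \Pi_x=i\sum_rU^{(r)}\Pi M^r,\qquad \Pi_t=i\sum_rV^{(r)}\Pi M^r,\qquad SM-M^{\dag}S=i\Pi^{\dag}J\Pi .
\]
Where $\det S\neq0$, put
\[
 T=I-i\Pi S^{-1}(\mu-M^{\dag})^{-1}\Pi^{\dag}J,\qquad \tilde Q=Q+2i\,\Pi'S^{-1}(\Pi'')^{\dag}\Sigma .
\]
Then $T_x=i(\tilde UT-TU)$ and $T_t=i(\tilde VT-TV)$, where $\tilde U,\tilde V$ are the matrices \eqref{lax} formed from $\tilde Q$. Hence $\tilde Q$ solves \eqref{nls}.
\end{thm}

In the notation of \cite[Theorem 3.1]{Sakh} one takes $A_1=M^{\dag}$, $A_2=M$, $\Pi_1=-i\Pi^{\dag}J$ and $\Pi_2^*=\Pi$. That theorem gives the two relations for $T$, with $\tilde U$ and $\tilde V$ polynomial in $\mu$. Their form is read off from $T=I+T_1/\mu+\cdots$. One finds $\tilde{\mathbf{Q}}=\mathbf{Q}+[\sigma_3,T_1]$ and $\tilde V-2\mu\tilde U=V-2\mu U+2iT_{1,x}$. The block diagonal part of the $x$-equation at order $1/\mu$ then gives
\[
 2iT_{1,x}=\sigma_3(\tilde{\mathbf{Q}}^2+i\tilde{\mathbf{Q}}_x)-\sigma_3(\mathbf{Q}^2+i\mathbf{Q}_x).
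\]
The matrix $J\tilde{\mathbf{Q}}$ is Hermitian because $JT_1$ is anti-Hermitian, so the reduction is preserved.

\end{document}
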